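\documentclass[11pt,reqno]{amsart}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amssymb,mathrsfs}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\ca}{\mathsf a}
\newcommand{\cb}{\mathsf b}

\title{A quantitative Bahri--Coron theorem with applications to critical Kirchhoff problems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We bound the energies and the number of positive solutions of the pure critical Dirichlet problem in terms of the size of the homology classes of the domain. If a nonzero class is carried by $m$ Whitney balls, there is a positive solution of energy at most $C_dm$. If the domain also has a large class, we find positive solutions in a long sequence of disjoint energy intervals. No symmetry or nondegeneracy is assumed. We apply these results to obtain a geometric range of parameters in which the critical Kirchhoff problem is solvable, and to show that in thin tubes the number of its positive solutions can grow like a power of the inverse thickness.
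\end{abstract}

\maketitle

\section{Introduction}

In Kirchhoff's model of a vibrating string \cite{K} the tension depends on the total elongation, which leads to the nonlocal equation $u_{tt}-(a+b\int_\Omega|\nabla u|^2)\Delta u=h$. This paper concerns the stationary states produced by a critical source:
\[
\left\{\begin{array}{ll}
-\left(a+b\displaystyle\int_\Omega|\nabla u|^2\right)\Delta u=|u|^{2^*-2}u&\text{in }\Omega,\\[1mm]
u=0&\text{on }\partial\Omega.
\end{array}\right.\eqno{(\mathscr P_{a,b})}
\]
Here $\Omega\subset\R^d$ is a bounded smooth domain, $d\ge4$, $a,b>0$ and $2^*=\frac{2d}{d-2}$. We write $\|u\|=\|\nabla u\|_2$, denote by $\mathtt S_d$ the sharp constant in $\mathtt S_d\|u\|_{2^*}^2\le\|u\|^2$, and put $\sigma=\mathtt S_d^{d/2}$.

Faraci, Farkas and Krist\'aly \cite{FFK} proved that the energy of $(\mathscr P_{a,b})$ is weakly lower semicontinuous, satisfies the Palais--Smale condition, or is convex, once $a^{\frac{d-4}2}b$ exceeds an explicit constant. For the Palais--Smale condition, considered earlier by Hebey \cite{H} on closed manifolds, the constant is
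\[
\mathtt{PS}_d=\frac{2(d-4)^{\frac{d-4}2}}{(d-2)^{\frac{d-2}2}\sigma}\quad(d>4),\qquad \mathtt{PS}_4=\frac1\sigma .
\]
Above this constant $(\mathscr P_{a,b})$ has only the zero solution. Below it, solutions have been found after adding a lower order term; see Naimen \cite{N}, Naimen and Shibata \cite{NS}, Faraci and Silva \cite{FS}, and Anello and Vilasi \cite{AV}. Our aim is to say when the unperturbed problem has positive solutions, and how many.

The positive solutions of $(\mathscr P_{a,b})$ are multiples of solutions of
\[
-\Delta v=v^{2^*-1},\quad v>0\ \text{ in }\Omega,\qquad v=0\ \text{ on }\partial\Omega .\eqno{(\mathscr P)}
\]
We measure the energy of such a function by $E(v)=\|v\|^2/\sigma>1$. A solution $v$ has a positive multiple solving $(\mathscr P_{a,b})$ if
\begin{equation}\label{Kab}
E(v)<\mathtt K_{a,b}:=\frac{\mathtt{PS}_d}{a^{\frac{d-4}2}b},
\end{equation}
and has none if $E(v)>\mathtt K_{a,b}$; see Section \ref{appl}. Thus the Kirchhoff problem asks for solutions of $(\mathscr P)$ with a prescribed energy bound.

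Problem $(\mathscr P)$ has no solution in star-shaped domains (Pohozaev \cite{Po}). By the theorem of Bahri and Coron \cite{BC}, it has one whenever $\Omega$ has nontrivial reduced homology with $\mathbb Z_2$ coefficients. Their method is still being extended to other equations (see e.g. \cite{MN,RRY}), but its conclusion is qualitative: it gives one solution and does not relate its energy to the geometry. More precise results concern special domains, with small holes (Coron \cite{Co}, Rey \cite{Re}), thin cuts (Passaseo \cite{Pa}) or symmetries (Clapp and Faya \cite{CF}). In thin tubes, multibump solutions of subcritical equations are due to Dancer and Yan \cite{DY} and to Byeon and Tanaka \cite{BT}. A solution spread along the whole core of the tube was constructed by Pacard, Pacella and Sciunzi \cite{PPS}, for nonresonant values of the thickness.

To state our results we need two scale-invariant measures of size. Homology is always taken with $\mathbb Z_2$ coefficients. Let $\varrho(x)=\operatorname{dist}(x,\R^d\setminus\Omega)$, and call $B(x,\varrho(x)/4)$, $x\in\Omega$, a \emph{Whitney ball}.
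\begin{itemize}
\item The \emph{mass} $\mathtt M(\alpha)$ of a nonzero class $\alpha\in H_n(\Omega)$, $n\ge1$, is the least number of Whitney balls whose union contains a cycle representing $\alpha$.
\item A class $\beta\in H_j(\Omega)$, $j\ge1$, has \emph{radius at least} $\ell>0$ if there is a locally Lipschitz map $\phi:\Omega\to\mathbb S^j$ with $\phi_*\beta\ne0$ and $\varrho|\nabla\phi|\le1/\ell$ a.e.
\end{itemize}
These notions are modelled on homological systoles \cite{Gr} and on hypersphericity \cite{GL}, for the metric $|dx|/\varrho$. We also fix $\kappa>0$ such that
\begin{equation}\label{kappa}
|B(z,r)\setminus\Omega|\ge\kappa r^d\qquad\text{for all }z\notin\Omega,\ r>0.
\end{equation}
Every bounded smooth domain admits such a constant.

\begin{theorem}\label{main}
Let $d\ge3$. There are an integer $\mathtt A_d$, depending only on $d$, and a constant $c_0=c_0(d,\kappa)>0$ with the following property. Let $\Omega\subset\R^d$ be a bounded smooth domain satisfying \eqref{kappa}, let $0\ne\alpha\in H_n(\Omega)$, $n\ge1$, and put $K=\mathtt A_d\,\mathtt M(\alpha)$.
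\begin{itemize}
\item[\rm(i)] Problem $(\mathscr P)$ has a solution with $E(v)<K$.
\item[\rm(ii)] Let $\beta\in H_j(\Omega)$, $j\ge1$, have radius at least $\ell$ (possibly $\beta=\alpha$). For every integer $1\le k\le c_0\ell^j$, problem $(\mathscr P)$ has either a solution with
\[
k<E(v)<k+K,
\]
or infinitely many solutions with $E(v)\le k$.
\item[\rm(iii)] For $\beta$ as in {\rm(ii)}, problem $(\mathscr P)$ has at least $\lfloor c_0\ell^j/K\rfloor+1$ solutions.
\end{itemize}
\end{theorem}

\begin{remark}\label{rem1}
(i) The bound in (iii) is geometric, and can be arbitrarily large on domains of a fixed diffeomorphism type. For instance, a spherical shell of radius $1$ and thickness $\varepsilon$, with one ball of radius $\varepsilon/4$ removed, carries at least $c\,\varepsilon^{1-d}$ solutions (Remark \ref{shell}).

(ii) The induction on the number of bubbles by means of cap products is due to Bahri and Coron \cite{BC}, and so is the use of H\"older's and Jensen's inequalities to estimate sums of bubbles. The blow-up fact behind Lemma \ref{window} goes back to Schoen; see Bahri, Li and Rey \cite{BLR}. There are three new ingredients:
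\begin{itemize}
\item an upper energy estimate with dimensional constants (Lemma \ref{test});
\item a sharp Sobolev inequality for many bubbles, which lets the induction start at a high level (Lemmas \ref{ineq} and \ref{alive});
\item the use of two homology classes at once, so that a small class turns the topology produced by a large one into actual solutions.
\end{itemize}
\end{remark}

We give two applications. The first one concerns the Kirchhoff problem in a general domain. Put $\mathtt n_4=1$, and $\mathtt n_d=2$ for $d>4$.

\begin{theorem}\label{kirch}
Let $d\ge4$, and let $\Omega,\alpha,K$ be as in Theorem {\rm\ref{main}}.
\begin{itemize}
\item[\rm(i)] Problem $(\mathscr P_{a,b})$ has at least $\mathtt n_d$ positive solutions whenever
\[
a^{\frac{d-4}2}b\le\frac{\mathtt{PS}_d}{\mathtt A_d\,\mathtt M(\alpha)} .
\]
\item[\rm(ii)] If some $\beta\in H_j(\Omega)$, $j\ge1$, has radius at least $\ell$, then $(\mathscr P_{a,b})$ has at least
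\[
\mathtt n_d\min\left\{\left\lfloor\frac{c_0\ell^j}{K}\right\rfloor+1,\ \left\lfloor\frac{\mathtt K_{a,b}}K\right\rfloor\right\}
\]
positive solutions.
\end{itemize}
\end{theorem}

The second one concerns the tubes $\Omega_\varepsilon=\{x:\operatorname{dist}(x,M)<\varepsilon\}$ around a closed connected smooth submanifold $M\subset\R^d$ of dimension $j\ge1$.

\begin{theorem}\label{tubes}
Let $d\ge4$, and let $n$ be the least positive integer with $H_n(M)\ne0$. There is $c>0$ such that, for every small $\varepsilon>0$, problem $(\mathscr P_{a,b})$ in $\Omega_\varepsilon$ has
\begin{itemize}
\item[\rm(i)] a positive solution, if $a^{\frac{d-4}2}b\le c\,\varepsilon^n$;
\item[\rm(ii)] at least $c\,\varepsilon^{n-j}$ positive solutions, if $a^{\frac{d-4}2}b\le c\,\varepsilon^j$.
\end{itemize}
Problem $(\mathscr P)$ in $\Omega_\varepsilon$ also has at least $c\,\varepsilon^{n-j}$ solutions. Unless $M$ is a $\mathbb Z_2$-homology sphere, this number is at least $c\,\varepsilon^{-j/2}$.
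\end{theorem}

\section{Proof of Theorem \ref{main}}

Let $p=2^*-1$ and $H=H_0^1(\Omega)$, with functions extended by zero. Set
\[
J(u)=\frac d\sigma\left(\frac12\|u\|^2-\frac1{2^*}\|u_+\|_{2^*}^{2^*}\right),\qquad J^c=\{u\in H:J(u)<c\}.
\]
In this section ``solution'' means solution of $(\mathscr P)$. The solutions are the nonzero critical points of $J$, and $J=E$ on them. The bubbles
\[
U_{x,\delta}(y)=(d(d-2))^{\frac{d-2}4}\left(\frac{\delta}{\delta^2+|y-x|^2}\right)^{\frac{d-2}2}
\]
satisfy $-\Delta U=U^p$ and $\int|\nabla U|^2=\int U^{2^*}=\sigma$. We use five known results.

\begin{itemize}
\item[(T1)] (Struwe \cite{St}; see also \cite{BC}.) Every Palais--Smale sequence $\{u_\nu\}$ of $J$ has a subsequence such that
\[
u_\nu\rightharpoonup v,\qquad J(u_\nu)\to J(v)+m,\qquad (u_\nu)_+^{2^*}dx\rightharpoonup v^{2^*}dx+\sigma\sum_{i=1}^m\delta_{x_i}.
\]
Here $v$ is zero or a solution, $m\ge0$ is an integer, and the points $x_i\in\overline\Omega$ need not be distinct.

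\item[(T2)] (Li and Zhang \cite[Theorem 1.1]{LZ}.) Let $g>0$ be continuous on $(0,\infty)$, with $g(r)/r^p$ nonincreasing. If $w>0$ solves $-\Delta w=g(w)$ in $\R^d$, then $w$ is a multiple of a bubble and $g(r)/r^p$ is constant on $(0,\max w]$.

\item[(T3)] (de Figueiredo, Lions and Nussbaum \cite[proof of Theorem 1.1]{FLN}.) There are $r_0,c_1>0$, depending only on $\Omega$, with the following property. Let $g\in C^1([0,\infty))$ be as in (T2), and let $u$ be a positive classical solution of $-\Delta u=g(u)$ in $\Omega$ vanishing on $\partial\Omega$. Then
\[
u(z+r'\mathbf n)\ge c_1u(z+r\mathbf n)\qquad\text{for }z\in\partial\Omega,\ 0<r<r'\le r_0,
\]
where $\mathbf n$ is the inner normal at $z$. (One applies moving planes after a Kelvin transform in an exterior tangent ball.) We take $r_0$ so small that $\varrho(z+r\mathbf n)=r$ for $r\le r_0$.

\item[(T4)] (Bianchi and Egnell \cite{BE}.) For $v\in D^{1,2}(\R^d)$,
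\[
\inf_{t,y,\delta}\|\nabla(v-tU_{y,\delta})\|_2^2\le C(d)\big(\|\nabla v\|_2^2-\mathtt S_d\|v\|_{2^*}^2\big).
\]

\item[(T5)] (Ancona \cite{An}.) Under \eqref{kappa}, $\int_\Omega v^2\varrho^{-2}\le C(d,\kappa)\|v\|^2$ for all $v\in H$.
\end{itemize}

\subsection{Levels between two integers}
By (T1), the Palais--Smale condition may fail at noninteger levels. The first lemma shows that this does not affect homology.

\begin{lemma}\label{window}
Let $N\ge0$ be an integer and $0<\eta<1$. If no solution has energy in $(N,N+1)$, then $H_*(J^{N+1},J^{N+\eta})=0$.
\end{lemma}

\begin{proof}
Since singular chains have compact support, it suffices to prove that $H_*(J^t,J^s)=0$ for $N<s<t<N+1$. Put $q=\frac{p+1}2$ and, for $M\ge1$,
\[
g_M(r)=r_+^p\,\chi(r/M),\qquad \chi(r)=1\ \ (r\le1),\qquad \chi(r)=\Big(\frac{2r}{1+r^2}\Big)^{p-q}\ \ (r\ge1).
\]
On $(0,\infty)$ the quotient $g_M/r^p$ is nonincreasing, and $g_M/r^q$ is nondecreasing and bounded. Hence the functional $J_M$, obtained from $J$ by replacing $r_+^p$ with $g_M$, satisfies the Palais--Smale condition. Moreover $J_M\downarrow J$ as $M\to\infty$, so $J^c$ is the increasing union of the open sets $\{J_M<c\}$. It is therefore enough to show that, for large $M$, the functional $J_M$ has no critical value in $[s,t]$.

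Suppose that $u_\nu$ is a critical point of $J_{M_\nu}$ with value in $[s,t]$, and that $M_\nu\to\infty$. Write $g_\nu=g_{M_\nu}$. The $u_\nu$ are positive and classical, and they are bounded in $H$ because $g_\nu/r^q$ is nondecreasing. Also $m_\nu=\max u_\nu>M_\nu$, since otherwise $u_\nu$ would be a solution with energy in $[s,t]$. Let $\gamma_\nu=m_\nu/M_\nu$ and $\mu_\nu^2=m_\nu/g_\nu(m_\nu)\le m_\nu^{1-q}$.

\emph{Step 1.} Suppose that $\varrho(y_\nu)\ge r_0/2$ and $u_\nu(y_\nu)\ge c\,m_\nu$. The functions $w_\nu(y)=u_\nu(y_\nu+\mu_\nu y)/m_\nu\le1$ solve
\[
-\Delta w_\nu=h_\nu(w_\nu),\qquad h_\nu(r)=r^p\chi(\gamma_\nu r)/\chi(\gamma_\nu),
\]
and $0\le h_\nu\le1$ on $[0,1]$. Along a subsequence $\gamma_\nu\to\gamma\in[1,\infty]$, and $w_\nu$ converges locally in $C^1$ to a positive entire solution of $-\Delta w=h(w)$. Here $h(r)=r^p\chi(\gamma r)/\chi(\gamma)$ if $\gamma<\infty$, and $h(r)=r^q$ otherwise. By (T2), $w$ is a multiple of a bubble.

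Let $x_\nu$ be a maximum point of $u_\nu$. If $\varrho(x_\nu)<r_0/2$ along a subsequence, then (T3) gives $u_\nu\ge c_1m_\nu$ on a normal segment of length $r_0/2$. Taking its midpoint as $y_\nu$, we obtain $w\ge c_1$ on a line, which is impossible.

Thus we may take $y_\nu=x_\nu$. Then $\max w=w(0)=1$, and (T2) forces $\gamma=1$. Consequently
\[
w(y)=(1+|y|^2/\Lambda^2)^{-\frac{d-2}2},\qquad \Lambda^2=d(d-2),\qquad \mu_\nu^{d-2}\le Cm_\nu^{-2}.
\]

\emph{Step 2.} Since $\gamma_\nu\to1$, we have $|g_\nu(u_\nu)-u_\nu^p|\le o(1)u_\nu^p$. So $\{u_\nu\}$ is a Palais--Smale sequence for $J$ at a level in $[s,t]$. This level is not an integer, hence by (T1) the weak limit is positive. As $u_\nu$ is superharmonic, the mean value inequality gives $u_\nu\ge c>0$ on $\{\varrho\ge r_0/4\}$ for large $\nu$.

Let $R_\nu=r_0/(4\mu_\nu)$ and $w_\nu^\lambda(y)=(\lambda/|y|)^{d-2}w_\nu(\lambda^2y/|y|^2)$. For $0<\lambda\le2\Lambda$ and large $\nu$,
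\[
w_\nu^\lambda\le Cm_\nu^{-2}<c\,m_\nu^{-1}\le w_\nu\qquad\text{on }|y|=R_\nu .
\]
Since $h_\nu/r^p$ is nonincreasing, $-\Delta w_\nu^\lambda\le h_\nu(w_\nu^\lambda)$ for $|y|\ge\lambda$.

We now move spheres, as in \cite{LZ}. The inequality $w_\nu^\lambda\le w_\nu$ on $\lambda\le|y|\le R_\nu$ holds for small $\lambda$, because $w_\nu$ is positive and $C^1$. Whenever it holds for some $\lambda\le2\Lambda$, the strong maximum principle and Hopf's lemma make it strict for $|y|>\lambda$, with a strict inequality of normal derivatives on $|y|=\lambda$. It therefore persists up to $\lambda=2\Lambda$. In the limit, $w^{2\Lambda}\le w$ for $|y|\ge2\Lambda$. Multiplying by $|y|^{d-2}$ and letting $|y|\to\infty$, we get $(2\Lambda)^{d-2}\le\Lambda^{d-2}$, a contradiction.
\end{proof}

\subsection{Sums of bubbles}
In this subsection $c,C$ depend only on $d$. For $0<\tau\le\frac1{10}$, let $\psi_\tau\in H_0^1(B(0,1))$ solve $-\Delta\psi_\tau=f_\tau:=U_{0,\tau}^p\mathbf 1_{B(0,1/2)}$. This function is radial. The difference $U_{0,\tau}-\psi_\tau$ is constant on $B(0,\frac12)$, and $\psi_\tau$ is a constant multiple of $(|y|^{2-d}-1)\int f_\tau$ for $\frac12\le|y|\le1$. Hence
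\begin{equation}\label{psi}
0\le U_{0,\tau}-\psi_\tau\le C\tau^{\frac{d-2}2}\ \text{ on }B(0,\tfrac12),\qquad \psi_\tau\ge c\tau^{\frac{d-2}2}\ \text{ on }B(0,\tfrac56).
\end{equation}
In particular $U_{0,\tau}\le C\psi_\tau$ on $B(0,\frac12)$. Also $\|\nabla(\psi_\tau-U_{0,\tau})\|_2\to0$ as $\tau\to0$. For $x\in\Omega$ define
\[
\psi_{x,\tau}(y)=\varrho(x)^{-\frac{d-2}2}\psi_\tau\Big(\frac{y-x}{\varrho(x)}\Big)\in H .
\]

\begin{lemma}\label{test}
Let $u=\sum_{i=1}^Nt_i\psi_{x_i,\tau_i}$, with $x_i\in\Omega$ and $t_i\ge0$.
\begin{itemize}
\item[\rm(a)] $J(u)\le N+C\sum_i\tau_i^{d-2}$.
\item[\rm(b)] There is an integer $\mathtt A_d$ with the following property. Suppose that $L\ge\mathtt A_dm$ of the points lie in a union of $m$ Whitney balls and have the same parameter $\tau$, and that the remaining parameters satisfy $\sum\tau_i^{d-2}\le\tau^{d-2}$. If $\tau$ is small in terms of $L$, then $J(u)<N$.
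\item[\rm(c)] Fix $N$ and $T$. Along any sequence with $t_i\le T$, $\max_i\tau_i\to0$ and $J(u)\ge N$, we have $t_i\to1$ for all $i$, and $u^{2^*}dx-\sigma\sum_i\delta_{x_i}\rightharpoonup0$.
\item[\rm(d)] If $T$ is large in terms of $N$ and $\max_it_i=T$, then $J(u)<0$.
\end{itemize}
\end{lemma}

\begin{proof}
Assume that $u\ne0$. Write
\[
\psi_i=\psi_{x_i,\tau_i},\qquad U_i=U_{x_i,\tau_i\varrho(x_i)},\qquad B_i=B(x_i,\varrho(x_i)/2).
\]
Let $V_i=U_i^p/\psi_i$ on $B_i$ and $V_i=0$ elsewhere. By \eqref{psi} and scaling, $V_i^{d/2}\ge U_i^{2^*}$ on $B_i$, and
\[
\int V_i^{d/2}=\int_{B(0,1/2)}U_{0,\tau_i}^{2^*}\Big(\frac{U_{0,\tau_i}}{\psi_{\tau_i}}\Big)^{d/2}\le\sigma+C\tau_i^{\frac{d-2}2}\int U_{0,\tau_i}^p\le\sigma+C\tau_i^{d-2}.
\]
Put $\theta_i=t_i\psi_i/u$ where $u>0$, and $\theta_i=0$ elsewhere, so that $\sum\theta_i\le1$. Since $-\Delta\psi_i\le V_i\psi_i$ in $\R^d$, H\"older's and Jensen's inequalities give
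\[
\|u\|^2\le\int u^2\sum_i\theta_iV_i\le\|u\|_{2^*}^2\Big(\sum_i\int\theta_iV_i^{d/2}\Big)^{2/d}.
\]
As $J(u)\le\max_{s>0}J(su)=\sigma^{-1}(\|u\|/\|u\|_{2^*})^d$, we obtain
\begin{equation}\label{key}
J(u)\le N+C_1\sum_i\tau_i^{d-2}-\frac1\sigma\sum_i\int_{B_i}(1-\theta_i)U_i^{2^*}.
\end{equation}
This proves (a).

(b) Divide the $L$ points into $m$ groups, each contained in one Whitney ball. If $x_i,x_l$ belong to the same group, then $\varrho(x_i)$ and $\varrho(x_l)$ are comparable, and
\[
B_i':=B(x_i,\tau\varrho(x_i))\subset B(x_l,\tfrac56\varrho(x_l)).
\]
By \eqref{psi}, $\psi_l\ge\epsilon\psi_i$ on $B_i'$, where $\epsilon=c\tau^{d-2}$. Take $\tau$ so small that $\epsilon L\le2$.

In a group of $g$ points, consider the $\lfloor g/2\rfloor$ indices with the smallest weights. For each such $i$, at least $g/2$ other weights in the group are not smaller than $t_i$. Therefore
\[
1-\theta_i\ge\frac{\epsilon g/2}{1+\epsilon g/2}\ge\frac{\epsilon g}4\qquad\text{on }B_i'.
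\]
The integral $\int_{B_i'}U_i^{2^*}$ is a positive dimensional constant, and the sum of $g(g-1)$ over the groups is at least $L^2/m-L$. Thus \eqref{key} yields
\[
J(u)\le N+\tau^{d-2}\big(2C_1L-cL(L/m-1)\big).
\]
It suffices to choose $\mathtt A_d>1+2C_1/c$.

(c) By \eqref{key}, $\int_{\R^d}(1-\theta_i)U_i^{2^*}\to0$ for every $i$. For $i\ne l$ we have $(1-\theta_i)+(1-\theta_l)\ge1$, so $\int\min\{U_i,U_l\}^{2^*}\to0$. By H\"older's inequality,
\[
\int\nabla U_i\cdot\nabla U_l=\int U_i^pU_l\le\int\max\{U_i,U_l\}^p\min\{U_i,U_l\}\to0 .
\]
It follows that $\|u^{2^*}-\sum t_i^{2^*}U_i^{2^*}\|_1\to0$ and
\[
J(u)=\sum_id\Big(\frac{t_i^2}2-\frac{t_i^{2^*}}{2^*}\Big)+o(1).
\]
Each summand is at most $1$, with equality only for $t_i=1$. This proves (c).

(d) We have $\|u\|\le CNT$ and $\|u\|_{2^*}\ge cT$, while $2^*>2$.
\end{proof}

\subsection{Cycles of bubbles}
Triangulate $\overline\Omega$ and order the vertices. After subdividing, $\alpha$ is represented by a simplicial cycle $\ca$ contained in a union of $\mathtt M(\alpha)$ Whitney balls, and $\beta$ by a simplicial cycle $\cb$ contained in $\Omega$. If $\beta$ is not given, or if $\beta=\alpha$, we omit $\cb$. Otherwise $\alpha$ and $\beta$ are linearly independent. So in all cases there is a simplicial $n$-cocycle $\omega$ on $\overline\Omega$ with
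\[
\omega(\ca)=1,\qquad \omega(\cb)=0.
\]

Let $X=X_\ca\sqcup X_\cb$ be the disjoint union of the two supports. Fix an upper bound for the number $N$ of bubbles, and then $T>2$ as in Lemma \ref{test}/(d). Put
\[
P=X\times[0,T],\qquad Z_N=P^N/\mathfrak S_N,\qquad F:Z_N\to H,\quad F(\{(x_r,t_r)\}_{r=1}^N)=\sum_rt_r\psi_{x_r,\tau(x_r)}.
\]
The parameter $\tau(x)$ equals a constant $\tau_\ca$ on $X_\ca$ and a constant $\tau_\cb$ on $X_\cb$. ``For small $\tau$'' will mean that both are small. Let $\partial Z_N$ be the set where some $t_r$ equals $0$ or $T$. By Lemma \ref{test}, for every $\eta>0$ and small $\tau$,
\begin{equation}\label{Fmaps}
F(Z_N)\subset J^{N+\eta},\qquad F(\partial Z_N)\subset J^{N-1+\eta}.
\end{equation}

We give products their standard ordered triangulation. The cross product of simplices is then the sum of the shuffle simplices, in which exactly one component moves from each vertex to the next. Permutations of the factors preserve the order of the vertices of each simplex. Hence $Z_N$ and $\overline\Omega^N/\mathfrak S_N$ are $\Delta$-complexes whose simplices are orbits.

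The invariant cocycle $\sum_r\mathrm{pr}_r^*\omega$ descends to a cocycle $\overline\omega_N$ on $\overline\Omega^N/\mathfrak S_N$. We let $\omega_N=\pi^*\overline\omega_N$, where $\pi:Z_N\to\overline\Omega^N/\mathfrak S_N$ forgets the weights. Cap products are taken with front faces, and singular chains are normalized.

Call a simplex of $P^N$ \emph{free} if its $N$ components are pairwise distinct. For an invariant chain $\zeta$ consisting of free simplices, let $[\zeta]$ be the chain in $Z_N$ containing each of their orbits once. Equivalently, if $\zeta=\sum_{g\in\mathfrak S_N}g\zeta'$ with $\zeta'$ consisting of free simplices, then $[\zeta]$ is the image of $\zeta'$.

Let $\hat\ca=\ca\times[0,T]$ and $\hat\cb=\cb\times[0,T]$. For $N=k+i$, let $\zeta_{k,i}$ be the sum of the $\binom Nk$ cross products with $k$ factors $\hat\cb$ and $i$ factors $\hat\ca$. This chain is invariant. Since every factor has dimension at least $2$, any two components of one of its simplices move, separately, in at least four steps altogether. Passing to a face of codimension one affects at most two steps. Thus the simplices of $\zeta_{k,i}$ and their faces of codimension one are free. We set
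\[
z_{k,i}=[\zeta_{k,i}].
\]
These are products of divided powers in the sense of Cartan \cite{Ca}. The chain $z_{0,0}$ is the empty configuration, and chains with a negative index are zero.

\begin{lemma}\label{chains}
The chain $z_{k,i}$ is a cycle modulo $\partial Z_N$, and $Fz_{k,i}$ is a cycle modulo $J^0$. For $i\ge1$,
\[
\partial F(z_{k,i}\frown\omega_N)=Fz_{k,i-1}\qquad\text{modulo chains in }J^0.
\]
\end{lemma}

\begin{proof}
Denote by a dot the product induced by $P\times Z_{N-1}\to Z_N$. We claim that
\begin{align}
\partial z_{k,i}&=\partial\hat\cb\cdot z_{k-1,i}+\partial\hat\ca\cdot z_{k,i-1},\label{bd}\\
z_{k,i}\frown\omega_N&=(\hat\cb\frown\omega)\cdot z_{k-1,i}+(\hat\ca\frown\omega)\cdot z_{k,i-1}.\label{cap}
\end{align}
We have $\zeta_{k,i}=\hat\cb\times\zeta_{k-1,i}+\hat\ca\times\zeta_{k,i-1}$. The cochain $\mathrm{pr}_1^*\omega$ vanishes on the front face of a shuffle simplex unless the first $n$ steps all occur in the first component. Hence capping a cross product with $\mathrm{pr}_1^*\omega$ amounts to capping its first factor with $\omega$. The resulting simplices are free, because all the other components still move.

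By invariance, both $\partial\zeta_{k,i}$ and $\zeta_{k,i}\frown\sum_r\mathrm{pr}_r^*\omega$ are obtained by applying the operation to the first factor and summing over the transpositions $(1\,r)$, $1\le r\le N$. These represent the cosets of $\mathfrak S_{N-1}$. Writing $\zeta_{k-1,i}$ and $\zeta_{k,i-1}$ as sums over $\mathfrak S_{N-1}$ and applying $[\,\cdot\,]$, we obtain \eqref{bd} and \eqref{cap}.

Let $s$ be a simplex of $X$ and $z$ a chain in $Z_{N-1}$. The chain $F((s\times\{T\})\cdot z)$ lies in $J^0$. The chain $F((s\times\{0\})\cdot z)$ equals $Fz$ if $s$ is a vertex, and is degenerate otherwise. Since $\ca$ and $\cb$ are cycles of positive degree, \eqref{bd} proves the first two assertions.

Finally, $\hat\ca\frown\omega=(\ca\frown\omega)\times[0,T]$, where $\ca\frown\omega$ is a cycle, and likewise for $\cb$. Taking the boundary of \eqref{cap} and applying $F$, we are left, modulo $J^0$, with $\omega(\cb)Fz_{k-1,i}+\omega(\ca)Fz_{k,i-1}=Fz_{k,i-1}$.
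\end{proof}

Put $\mathcal H_N=H_*(J^{N+\eta},J^N)$.

\begin{lemma}\label{module}
Let $N\ge1$, and suppose that only finitely many solutions have energy at most $N$. If $\eta$ is small, and then $\tau$ is small, every $z\in H_*(Z_N,\partial Z_N)$ with $F_*z=0$ in $\mathcal H_N$ satisfies $F_*(z\frown\omega_N)=0$ in $\mathcal H_N$.
\end{lemma}

\begin{proof}
Equip the finite signed measures on $\overline\Omega$ with the norm dual to the Lipschitz norm, and let $e(u)=\sigma^{-1}u_+^{2^*}dx$. Identify $\overline\Omega^N/\mathfrak S_N$ with the compact set $\mathcal C$ of sums of $N$ Dirac masses. Let $\mathcal C'$ consist of the measures $e(v)+\sum_{i=1}^m\delta_{x_i}$, where $m\le N$ and $v$ is a solution with $E(v)\le N$. This set is compact and disjoint from $\mathcal C$.

Since $\mathcal C$ is a compact polyhedron, it is a neighbourhood retract. So, for some $r>0$, there is a continuous map $\pi_0$ from the open $4r$-neighbourhood of $\mathcal C\cup\mathcal C'$ to $\mathcal C$ which is the identity on $\mathcal C$; we take it constant near $\mathcal C'$. Let
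\[
O_s=\{u\in H:\operatorname{dist}(e(u),\mathcal C\cup\mathcal C')<s\}.
\]

By (T1), $\|J'\|$ is bounded away from zero outside $O_r$ at levels close to $N$. Also, $e$ is Lipschitz on sets where $\|u_+\|_{2^*}$ is bounded. The quantitative deformation lemma \cite[Lemma 2.3]{W} therefore gives, for small $\eta$, a deformation $h_t$ of $H$ along which $J$ does not increase and such that
\[
h_t(O_{3r})\subset O_{4r},\qquad h_1(J^{N+\eta}\setminus O_{3r})\subset J^N .
\]
Put $Y_s=J^N\cup(J^{N+\eta}\cap O_s)$. Then $h_1(J^{N+\eta})\subset Y_{4r}$ and $h_t(Y_{3r})\subset Y_{4r}$. Hence a class in $H_*(Y_{3r},J^N)$ that vanishes in $\mathcal H_N$ already vanishes in $H_*(Y_{4r},J^N)$.

By Lemma \ref{test}/(c), for small $\tau$ the open sets
\[
Q=\{y\in Z_N:\operatorname{dist}(e(Fy),\pi(y))<r\},\qquad Q'=F^{-1}(J^N)\supset\partial Z_N
\]
cover $Z_N$. In particular $F(Z_N)\subset Y_{3r}$, so $F_*z=0$ in $H_*(Y_{4r},J^N)$. By excision, $F$ induces a map
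\[
H_*(Z_N,Q')\cong H_*(Q,Q\cap Q')\longrightarrow H_*(J^{N+\eta}\cap O_{4r},J^N\cap O_{4r})\cong H_*(Y_{4r},J^N).
\]
On $Q$ the maps $\pi_0\circ e\circ F$ and $\pi$ are homotopic: apply $\pi_0$ to the segment joining $e(Fy)$ to $\pi(y)$. By naturality of the cap product,
\[
F_*(z\frown\omega_N)=F_*z\frown(\pi_0\circ e)^*\overline\omega_N=0 .\qedhere
\]
\end{proof}

\subsection{A Sobolev inequality for many bubbles}
Let $\phi:\Omega\to\mathbb S^j$ be as in the definition of radius, and let $1\le k\le c_0\ell^j$. Note that $j<d$. In this subsection $c,C$ depend only on $d$ and $\kappa$.

Choose $k$ disjoint open geodesic balls in $\mathbb S^j$, with centres $p_i$ and radius $r=ck^{-1/j}\le1$. Let $\Omega_i$ be their preimages under $\phi$, and define
\[
\xi_i=r^{-1}\exp_{p_i}^{-1}\circ\,\phi:\Omega_i\to\R^j,\qquad \lambda=\frac1{r\ell}\le Cc_0^{1/j}.
\]
Then $|\xi_i|<1$ and $\varrho|\nabla\xi_i|\le C\lambda$. Let $\Omega_i'=\{|\xi_i|<\frac12\}$ and $T_i=\Omega_i\setminus\Omega_i'$.

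Fix a Lipschitz function $\vartheta$ with values in $[0,\frac\pi2]$, equal to $0$ on $[0,\frac12]$ and to $\frac\pi2$ on $[\frac34,1]$. On $\Omega_i$ put $\chi_i=\cos\vartheta(|\xi_i|)$ and $\chi_0=\sin\vartheta(|\xi_i|)$. Extend $\chi_i$ by $0$ and $\chi_0$ by $1$. Thus $\sum_{i=0}^k\chi_i^2=1$, and $\sum_{i=0}^k|\nabla\chi_i|^2\le C\lambda^2\varrho^{-2}\mathbf 1_{\bigcup T_i}$. Define continuous maps $\Psi:H\to\R^{k(j+1)}$ and $\mu:H\to\R$ by
\[
\Psi(u)=\Big(\int(\chi_iu_+)^{2^*}-\sigma,\ \int\xi_i(\chi_iu_+)^{2^*}\Big)_{i=1}^k,\qquad \mu(u)=\int_{\Omega\setminus\bigcup\Omega_i'}u_+^{2^*}.
\]

\begin{lemma}\label{ineq}
If $c_0=c_0(d,\kappa)$ is small enough, then
\[
\Psi(u)=0\quad\Longrightarrow\quad\|u\|^2\ge k\sigma+c\,\mu(u)^{2/2^*}.
\]
\end{lemma}

\begin{proof}
We may assume that $u\ge0$. Put $v_i=\chi_iu$, which belongs to $H$ by (T5). For $i\ge1$ we have $\mathtt S_d\|v_i\|_{2^*}^2=\sigma$, so $D_i:=\|v_i\|^2-\sigma$ is the Sobolev deficit of $v_i$.

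\emph{Step 1.} We show that, for $i\ge1$,
\begin{equation}\label{far}
\int_{T_i}\frac{v_i^2}{\varrho^2}+\|v_i\|_{L^{2^*}(T_i)}^2\le CD_i .
\end{equation}
Let $D_0=D_0(d,\kappa)>0$ be small. If $D_i\ge D_0$, then $\|v_i\|^2\le(1+\sigma/D_0)D_i$, and \eqref{far} follows from (T5) and the Sobolev inequality.

If $D_i<D_0$, then (T4) gives $U=tU_{y,\delta}$ with $\frac12\le|t|\le2$ and $\|\nabla(v_i-U)\|_2^2\le CD_i$. Let $z\notin\Omega$ satisfy $|z-y|=\varrho(y)$, and put $R=\varrho(y)+\delta$. Since $v_i$ vanishes outside $\Omega$, condition \eqref{kappa} yields
\[
c\,(\delta/R)^{d-2}\le\|U\|_{L^{2^*}(B(z,R)\setminus\Omega)}^2\le CD_i .
\]
For small $D_0$ this implies that $y\in\Omega$ and $(\delta/\varrho(y))^{d-2}\le CD_i$. Let $B=B(y,\varrho(y)/2)$ and $B'=B(y,3\varrho(y)/4)$. The decay of $U$ gives
\[
\int_{\R^d\setminus B}|\nabla v_i|^2+\|v_i\|_{L^{2^*}(\R^d\setminus B)}^2\le CD_i .
\]
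Multiply $v_i$ by a standard cut-off that vanishes on $B$ and equals $1$ outside $B'$. By H\"older's inequality the product has squared norm at most $CD_i$. Hence (T5) gives $\int_{\Omega\setminus B'}v_i^2\varrho^{-2}\le CD_i$.

It remains to check that $B'\cap T_i=\emptyset$. Suppose that $x_0\in B'\cap T_i$. The oscillation of $\phi$ on $B'$ is at most $6/\ell$, so $|\xi_i-\xi_i(x_0)|\le C\lambda\le\frac14$ on $B'\cap\Omega_i$. Let $m'=\int_{\Omega\setminus B'}v_i^{2^*}\le CD_0^{2^*/2}$. Then
\[
0=\frac{\xi_i(x_0)}{|\xi_i(x_0)|}\cdot\int\xi_iv_i^{2^*}\ge\frac14(\sigma-m')-m',
\]
which is false for small $D_0$. This proves \eqref{far}.

\emph{Step 2.} Let $D=\|v_0\|^2+\sum_{i\ge1}D_i$. On $T_i$ we have $u^2=v_0^2+v_i^2$. By \eqref{far} and (T5),
\[
\|u\|^2=\sum_{i=0}^k\|v_i\|^2-\int u^2\sum_{i=0}^k|\nabla\chi_i|^2\ge k\sigma+D-C\lambda^2D\ge k\sigma+\frac D2,
\]
provided $c_0$ is small. Finally, $u\le v_0+\sum_iv_i\mathbf 1_{T_i}$ outside $\bigcup\Omega_i'$. So \eqref{far} and the Sobolev inequality give $\mu(u)^{2/2^*}\le CD$.
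\end{proof}

\begin{lemma}\label{alive}
Let $1\le k\le c_0\ell^j$. If $\eta$ is small, and then $\tau$ is small, we have $F_*z_{k,0}\ne0$ in $\mathcal H_k$. If $\beta=\alpha$, the same holds for $z_{0,k}$.
\end{lemma}

\begin{proof}
The two cases differ only in notation, so we treat $z_{k,0}$. If $\Psi(u)=0$, then $\int u_+^{2^*}\le k\sigma+\mu(u)$. By Lemma \ref{ineq}, and since $2/2^*<1$, there is $\mu_0\in(0,\sigma)$ such that
\[
\Psi(u)=0,\quad\mu(u)\le\mu_0\qquad\Longrightarrow\qquad J(u)\ge k+c\,\mu(u)^{2/2^*}.
\]
Take $\eta\le c\mu_0^{2/2^*}$. The set
\[
\mathcal B=\{u\in J^{k+\eta}:\Psi(u)=0,\ \mu(u)\le\mu_0\}
\]
is closed in $J^{k+\eta}$ and disjoint from $J^k$. It is the zero set of $\Psi$ in the open set $O=J^{k+\eta}\cap\{\mu<\mu_0\}$. By excision we obtain a homomorphism
\[
\mathcal H_k\longrightarrow H_*(J^{k+\eta},J^{k+\eta}\setminus\mathcal B)\cong H_*(O,O\setminus\mathcal B)\xrightarrow{\ \Psi_*\ }H_*(\R^{k(j+1)},\R^{k(j+1)}\setminus\{0\}).
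\]
We show that it does not annihilate $F_*z_{k,0}$.

Consider only configurations with all points in $X_\cb$, and put
\[
G_i=\{x\in X_\cb\cap\Omega_i:|\xi_i(x)|<\tfrac14\}\times(\tfrac12,2).
\]
The closures of these sets are disjoint, so $G=G_1\times\dots\times G_k$ embeds as an open subset of $Z_k$. On $G$ the chain $z_{k,0}$ coincides with $\hat\cb\times\dots\times\hat\cb$.

We claim that $F^{-1}(\mathcal B)\subset G$ for small $\tau$. Take a sequence in $F^{-1}(\mathcal B)$ with $\tau\to0$. By Lemma \ref{test}/(c), the weights tend to $1$ and, along a subsequence, the measures $u^{2^*}dx$ tend to $\sigma\sum_r\delta_{x_r}$. Since $\mu\le\mu_0<\sigma$, each $x_r$ lies in one of the sets $\{|\xi_i|\le\frac12\}$. The equation $\Psi=0$ then forces each of these sets to contain exactly one $x_r$, with $\xi_i(x_r)=0$. This proves the claim.

On $\overline G$ the points stay a positive distance apart. As $\tau\to0$, therefore, $\mu\circ F\to0$ and $\Psi\circ F$ converges uniformly on $\overline G$ to
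\[
\Psi^0=\sigma\big(t_i^{2^*}-1,\ t_i^{2^*}\xi_i(x_i)\big)_{i=1}^k ,
\]
which does not vanish on $\overline G\setminus G$. Thus the image of $F_*z_{k,0}$ is the mod $2$ degree of $\Psi^0$ on $\hat\cb\times\dots\times\hat\cb$ in $G$. This is the product of the degrees of $\phi|_\cb$ over the points $p_1,\dots,p_k$. Each of them equals $1$, because $\phi_*\beta\ne0$.
\end{proof}

\subsection{Conclusion}

\begin{proof}[Proof of Theorem {\rm\ref{main}/(i)} and {\rm(ii)}]
Take $k=0$ for (i), and $1\le k\le c_0\ell^j$ for (ii). Suppose that the conclusion fails. Then no solution has energy in $(k,k+K)$, and only finitely many have energy at most $k$.

For $k\le N\le k+K$ define
\[
z_N=z_{k,N-k}\quad\text{if }k\ge1\text{ and }\beta\ne\alpha,\qquad z_N=z_{0,N}\quad\text{otherwise}.
\]
Fix $T$ for at most $k+K$ bubbles. Choose $\eta\in(0,1)$ so small that Lemma \ref{module} applies for $k<N<k+K$, and that Lemma \ref{alive} applies if $k\ge1$. Then choose $\tau_\ca$ small, and $\tau_\cb$ with $k\tau_\cb^{d-2}\le\tau_\ca^{d-2}$.

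\emph{Step 1.} Let $k<N\le k+K$. We claim that
\begin{equation}\label{descent}
F_*(z_N\frown\omega_N)=0\ \text{ in }\mathcal H_N\quad\Longrightarrow\quad F_*z_{N-1}=0\ \text{ in }\mathcal H_{N-1}.
\end{equation}
By \eqref{Fmaps}, the chain $F(z_N\frown\omega_N)$ defines a class in $H_*(J^{N+\eta},J^{N-1+\eta})$. By Lemma \ref{window} and the exact sequence of a triple, this group maps isomorphically onto $\mathcal H_N$. So the class is zero. Its image under the connecting homomorphism
\[
H_*(J^{N+\eta},J^{N-1+\eta})\longrightarrow H_{*-1}(J^{N-1+\eta},J^{N-1})
\]
is $F_*z_{N-1}$, by Lemma \ref{chains}. This proves \eqref{descent}.

\emph{Step 2.} Let $N=k+K$. Every configuration in the support of $z_N$ has at least $K=\mathtt A_d\mathtt M(\alpha)$ points in $X_\ca$ and at most $k$ points in $X_\cb$. By Lemma \ref{test}/(b), $F$ maps this support into $J^N$. Hence the hypothesis of \eqref{descent} holds for $N=k+K$. Applying \eqref{descent} and Lemma \ref{module} alternately, we reach
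\[
F_*z_k=0\quad\text{in }\mathcal H_k.
\]

If $k\ge1$, this contradicts Lemma \ref{alive}. If $k=0$, it says that the origin can be joined to $J^0$ by a path in $J^\eta$. This is also impossible, since the Sobolev inequality gives $J\ge0$ on $\{\|u\|^2\le\sigma\}$ and $J\ge1$ on $\{\|u\|^2=\sigma\}$.
\end{proof}

\begin{proof}[Proof of Theorem {\rm\ref{main}/(iii)}]
We may assume that there are finitely many solutions. By (i) and (ii), each of the disjoint intervals $(k,k+K)$, with $k=0,K,2K,\dots$ and $k\le c_0\ell^j$, contains the energy of a solution.
\end{proof}

\section{Applications: proof of Theorems \ref{kirch} and \ref{tubes}}\label{appl}

\begin{proof}[Proof of Theorem {\rm\ref{kirch}}]
Given a positive function $u$, put $A=a+b\|u\|^2$ and $v=A^{-\frac{d-2}4}u$. Then $u$ solves $(\mathscr P_{a,b})$ if and only if $v$ solves $(\mathscr P)$. Consequently, the positive solutions of $(\mathscr P_{a,b})$ are in bijection with the pairs $(v,A)$ such that $v$ solves $(\mathscr P)$, $A>a$, and
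\begin{equation}\label{Aeq}
(A-a)A^{-\frac{d-2}2}=b\sigma E(v).
\end{equation}

\emph{Case 1}: $d=4$. The left-hand side increases from $0$ to $1$. So \eqref{Aeq} has one root if $E(v)<1/(b\sigma)=\mathtt K_{a,b}$, and none otherwise.

\emph{Case 2}: $d>4$. The left-hand side increases from $0$ up to the point $A=a\frac{d-2}{d-4}$, and then decreases to $0$. Its maximum is $\sigma\,\mathtt{PS}_d\,a^{-\frac{d-4}2}$. So \eqref{Aeq} has two roots if $E(v)<\mathtt K_{a,b}$, and none if $E(v)>\mathtt K_{a,b}$.

In both cases, every solution of $(\mathscr P)$ satisfying \eqref{Kab} yields $\mathtt n_d$ positive solutions of $(\mathscr P_{a,b})$. Assertion (i) now follows from Theorem \ref{main}/(i).

For (ii), let $m$ be the minimum in the statement, and suppose that $m\ge1$. Apply Theorem \ref{main} with $k=0,K,\dots,(m-1)K$. In either alternative we obtain at least $m$ solutions of $(\mathscr P)$ with $E(v)<mK\le\mathtt K_{a,b}$.
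\end{proof}

\begin{proof}[Proof of Theorem {\rm\ref{tubes}}]
We first check that $\kappa$ can be chosen independently of $\varepsilon$. Fix $r_1>0$ smaller than half the reach of $M$, and let $\varepsilon<r_1$ and $z\notin\Omega_\varepsilon$. If $r\le r_1$, then $B(z,r)\setminus\Omega_\varepsilon$ contains a ball of radius $r/2$, centred either at $z$ or at the point obtained by moving $z$ a distance $r/2$ away from $M$ along the normal. If $r\ge r_1$, we use $|\Omega_\varepsilon|\to0$.

Represent a nonzero class $\alpha\in H_n(M)\cong H_n(\Omega_\varepsilon)$ by a fixed Lipschitz cycle in $M$. Since $\varrho=\varepsilon$ on $M$, we have $\mathtt M(\alpha)\le C\varepsilon^{-n}$.

Let $\beta$ be the fundamental class of $M$. Collapsing the complement of a coordinate ball gives a Lipschitz map $M\to\mathbb S^j$ of degree one modulo $2$. Compose it with the nearest point projection onto $M$. Since $\varrho\le\varepsilon$, this shows that $\beta$ has radius at least $c/\varepsilon$.

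The stated bounds follow from Theorems \ref{main} and \ref{kirch}. If $M$ is not a $\mathbb Z_2$-homology sphere, Poincar\'e duality gives $n\le j/2$.
\end{proof}

\begin{remark}\label{shell}
We justify the example in Remark \ref{rem1}. Let $|x_0|=1+\varepsilon/2$ and
\[
\Omega=\{1<|x|<1+\varepsilon\}\setminus\overline{B(x_0,\varepsilon/4)} .
\]
For small $\varepsilon$, condition \eqref{kappa} holds with a dimensional constant. On the sphere $|x-x_0|=3\varepsilon/8$ we have $\varrho\ge\varepsilon/8$, so its class $\alpha$ has mass bounded by a dimensional constant. The map $x\mapsto x/|x|$ shows that the class $\beta$ of the sphere $|x|=1+\varepsilon/8$ has radius at least $1/\varepsilon$.

Thus $(\mathscr P)$ has at least $c\,\varepsilon^{1-d}$ solutions. If their number is finite, their energies meet every interval of length $C$ in $(0,c\,\varepsilon^{1-d})$. For $d\ge4$, the Kirchhoff problem has at least $c\min\{\mathtt K_{a,b},\varepsilon^{1-d}\}$ positive solutions as soon as $\mathtt K_{a,b}\ge C$. All these constants depend only on $d$.
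\end{remark}

\begin{remark}
Our conditions are sufficient, and they do not characterize the triples $(\Omega,a,b)$ for which $(\mathscr P_{a,b})$ is solvable. In particular, we prove no lower bound for the least energy of a solution in terms of the mass. The method also needs a nonzero homology class, so it does not settle Brezis' question \cite{Br} whether every noncontractible domain carries a solution of $(\mathscr P)$.
\end{remark}

\end{document}
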